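# Diameter bounds for the higher eigenvalues of quantum graphs with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy bounded the $k$-th Kirchhoff eigenvalue of a metric graph from below in terms of its length $L$, diameter $D$ and Betti number $\beta$. He conjectured that for $L>kD/2$ the sharp bound for trees holds for all graphs, and asked what happens for $L\le kD/2$. We prove the conjecture for all sufficiently large $k$, and for every $k$ when $L\le kD$ or $L\ge 201kD$. In all cases we prove the bound with $\beta$ replaced by $1$. For $L\le kD/2$ we determine the minimum of the eigenvalue exactly.

## 1. Results

Let $G$ be a compact connected metric graph with finitely many edges, total length $L=|G|$, diameter $D$ and Betti number $\beta$. Let $0=\mu_1<\mu_2\le\cdots$ be the eigenvalues of its Laplacian with continuity and Kirchhoff conditions. Put
$$F(s)=s+\cot s\quad(0<s\le\pi/2),\qquad F(s)=\pi/2\quad (s\ge \pi/2).$$
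The function $F$ is convex and nonincreasing, and $sF(s)$ is increasing. For $L>mD/2$, let $\omega_m$ solve $\omega L=mF(\omega D/2)$. Equivalently, $\omega_m$ is the smallest positive root of
$$\cos\frac{\omega D}2=\omega\Big(\frac Lm-\frac D2\Big)\sin\frac{\omega D}2 .$$

### Previous results

Friedlander [3] proved $\mu_k\ge(\pi k/2L)^2$ for $k\ge2$. Improving on [6], Kennedy [5] proved the sharp bound $\mu_2>\omega_2^2$. He also proved
$$\mu_k\ge\omega_{k-\beta}^2\qquad(k>\beta)$$
when no loop is longer than $D$, and constructed trees with $\mu_k\to\omega_k^2$. He conjectured [5, Conjecture 5.1] that $\mu_k>\omega_k^2$ for every graph with $L>kD/2$, and left the range $L\le kD/2$ open.

The statement of [5, Theorem 1.2] also has a clause for $k\le\beta$, but the nodal count used there does not cover that case. Since very short loops raise $\beta$ at will, that clause amounts to the non-strict conjecture.

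Other lower bounds, such as those of [1, 9], use edge connectivity or coverings. The inequality $\mu_2\ge4/(LD)$, with discrete and resistance versions, is treated in [7, 8, 10]. I know of no later progress on either of Kennedy's problems.

### New results

**Theorem 1.** Let $k\ge2$ and let $G$ be arbitrary.

(a) If $L>(k-1)D/2$, then $\mu_k>\omega_{k-1}^2$.

(b) There is an absolute constant $k_0$ such that, if $L>kD/2$, the sharp bound $\mu_k>\omega_k^2$ holds in each of the following cases:
$$k\ge k_0;\qquad L\ge201\,kD;\qquad L\le kD.$$

(c) $\mu_k\ge 2k/(LD)$.

The constant $2$ in (c) is optimal for each $k$, since $\omega_k^2\sim 2k/(LD)$ as $L/(kD)\to\infty$.

For integers $p\ge0$ and $0\le\theta<\pi/2$, define
$$\Phi(p\pi/2+\theta)=p\pi+2\arctan\big(\tfrac12\tan\theta\big).$$

**Theorem 2.** For every $G$ and $k\ge2$ we have $\mu_k\ge\sigma^2$, where $\sigma$ is the unique solution of
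$$\sigma D+\Phi\big(\sigma(L-D)\big)=(k-1)\pi .$$
Whenever $D\le L\le kD/2$, equality is attained by a tree of length $L$ and diameter $D$.

Theorem 2 solves Kennedy's second problem completely. Theorem 1 does not settle the whole conjecture: the range $3\le k<k_0$, $kD<L<201kD$ remains open, although (a) and (c) apply there. I have not computed $k_0$, and the proof gives a very large value.

The proofs replace nodal counting on $G$ by two geometric facts. First, some cycle or point lies within $D/2$ of every point of $G$ (Lemma 6). Second, once no cycle can be cut without exceeding the diameter bound, the remaining cycles give a definite gain in effective resistance (Lemma 8).

### Normalisation

Let $N(G)$ be the number of eigenvalues $\le1$. Let $N(G;o)$ be the same count with a Dirichlet condition at the point $o$. Throughout, $0<r<\pi/2$ and $\Lambda=F(r)$. By convexity,
$$F(r+s)\ge\Lambda-s\cot^2r\qquad(s>-r).\tag{1}$$

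**Proposition 3.** Suppose $\operatorname{diam}G\le2r$ and $N(G)\ge k\ge2$. Then $|G|>(k-1)\Lambda$. Moreover $|G|>k\Lambda$ if $k\ge k_0$, or $r\le1/20$, or $\sin r\ge3/4$.

This implies Theorem 1(a) and (b). Scale $G$ so that $\omega_m=1$, where $m=k-1$ or $k$, and put $r=D/2$. Then $L=m\Lambda$, so the proposition gives $N(G)<k$. For $m=k$ we have $F(r)/2r=L/(kD)$. Hence $L\ge201kD$ implies $r<1/20$, and $L\le kD$ implies $\sin r>3/4$.

## 2. Branches and pruning

Write $E(f)=\int f'^2$ and $Q(f)=\int(f'^2-f^2)$. For a quadratic form $q$, let $N(q)$ be the largest dimension of a subspace on which $q\le0$. Thus $N(G)=N(Q)$.

Any point may be declared a vertex. A *cut* detaches one end of an edge from its vertex, keeping the graph connected. Cuts preserve length and do not decrease $N$. Given a connected subgraph $K$, we can cut $G$ into $K$ with trees attached without changing distances to $K$, by taking a shortest-path forest.

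### A one-dimensional energy

If $0\le\phi\le1$ on a graph $\Omega$ and $Q_\Omega(\phi)\le0$, then
$$|\Omega|\ge\int_\Omega(\phi'^2+1-\phi^2),\tag{2}$$
and the integrand is nonnegative. Let $\mathcal E_s(b)$ be the minimum of this integral over $\phi:[0,s]\to[0,1]$ with $\phi(0)=b$ and $\phi(s)=1$. It is nonincreasing in $s$. With $w(b)=2\int_0^b\sqrt{1-a^2}\,da$,
$$\mathcal E_s(b)=\begin{cases}s+\dfrac{(1+b^2)\cos s-2b}{\sin s}&\text{if } s<\pi/2,\ b\le\cos s,\\[2mm] w(1)-w(b)&\text{otherwise.}\end{cases}$$
In the first case the unconstrained minimiser $(b\sin(s-x)+\sin x)/\sin s$ is increasing, hence admissible. In the second case the integrand is at least $|(w\circ\phi)'|$, with equality for a sine arc followed by the constant $1$.

In particular $\mathcal E_s(0)=F(s)$. Differentiating, and using $1-a\cos r\le 1-a^2$ for $a\le\cos r$, gives
$$0<\mathcal E_r(a)-\mathcal E_r(b)<\frac{w(b)-w(a)}{\sin r}\qquad(0\le a<b\le1).\tag{3}$$

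**Lemma 4** (cf. [5, Lemma 4.1]). Suppose every point of $\Omega$ is within distance $s$ of its Dirichlet set, and the first Dirichlet eigenvalue is $\le1$. Then $|\Omega|\ge F(s)$, strictly if $s<\pi/2$.

*Proof.* Normalise the ground state $\phi$ to have maximum $1$. In (2), keep only a shortest path from the Dirichlet set to a maximum point. Equality forces $\phi\equiv1$ off this path. Then $\Omega$ is the path and $|\Omega|\le s$, whereas $s<F(s)$ for $s<\pi/2$. ∎

### Branches

A *branch* is a tree $A\subset G$ that meets the rest of $G$ only at its root $x$. Its *depth* $d$ is its largest distance from $x$. It is *subcritical* if its first eigenvalue, with a Dirichlet condition at $x$, exceeds $1$. In that case
$$\min\{Q_A(f):f(x)=1\}=-1/\tau,\qquad \tau=\tan t,\quad 0<t<\pi/2,$$
and the minimiser is positive. Attaching at $x$ an edge of length $t$ with a Dirichlet end produces a graph with eigenvalue $1$. So Lemma 4 gives
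$$|A|\ge F(d+t)-t.\tag{4}$$

Suppose $G$ consists of $K$ and subcritical branches with distinct roots $x_i$. Minimising over the branches shows that $N(G)=N(q)$, where
$$q(f)=Q_K(f)-\sum_if(x_i)^2/\tau_i,\qquad f\in H^1(K).\tag{5}$$
The same holds with a Dirichlet condition at a point of $K$. If $K$ is a point, then $N(G)\le1$.

**Lemma 5 (pruning).** Let $G$ consist of a connected subgraph $K$, possibly a point, and branches of depth $\le s$. One can delete $p\ge0$ subtrees, leaving a connected graph $G'\supset K$ with subcritical branches, so that
$$N(G')\ge N(G)-p,\qquad N(G';x)\ge N(G;x)-p\quad(x\in K).$$
If $p\ge1$, there are $o\in G'$ and $0<h\le s$ with the following properties.

1. Each deleted tree has length $\ge F(h)$, strictly if $h<\pi/2$.
2. $G$ has a branch of depth $h$, rooted at $o$, that meets $G'$ only at $o$.
3. $N(G';o)\ge N(G)-p$.

*Proof.* A *twig* is the subtree lying beyond a point $o$ in one direction leading away from $K$. Its *height* is its depth in the original graph. Call it *critical* if its first Dirichlet eigenvalue equals $1$.

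A twig with first eigenvalue $\le1$ contains a critical twig. Indeed, as the root moves outward this eigenvalue is continuous along edges, tends at a vertex to the minimum over the twigs there, and tends to $\infty$ at a leaf.

Repeatedly delete a critical twig of least height. The process stops, by Lemma 4. A deletion alters only those surviving twigs that contained the deleted one, so the heights of the deleted twigs are nondecreasing. Let $o$ and $h$ be the root and height of the last one. This gives properties 1 and 2.

Consider one deletion, of a twig $A$ with root $o$ and ground state $\phi$, extended by zero. Then $Q(\phi,f)=-\phi'(o)f(o)$ with $\phi'(o)\ne0$. Let $Q\le0$ on a space $V$, and put $V_0=\{f\in V:f(o)=0\}$.

Since $Q_A\ge0$ on functions vanishing at $o$, restriction to the remaining graph maps $V_0$ to a space on which $Q\le0$. The kernel is $V\cap\mathbb R\phi$. If $\phi\in V$, then $Q(\phi,\cdot)=0$ on $V$ by semidefiniteness, so $V_0=V$. In either case the image has dimension at least $\dim V-1$, and its elements vanish at $o$. This proves all three index inequalities. ∎

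Cutting to a shortest-path tree and taking $K=\{o\}$ gives
$$|G|\ge N(G;o)F(s)\quad\text{if every point is within distance $s$ of $o$.}\tag{6}$$

## 3. Proof of Theorem 2

On $[0,\pi/2]$ we have $\Phi'=4/(1+3\cos^2\theta)$, so $\Phi$ is increasing and convex there. Since $\Phi(0)=0$ and $\Phi(x+\pi/2)=\Phi(x)+\pi$, it follows that $\Phi$ is superadditive and $\Phi(x)\le2x$.

**The bound.** Scale so that $\mu_k=1$. Let $K=[0,D]$ be a diametral geodesic. Cut $G$ into $K$ and branches, and prune. Each of the $p$ deleted trees has length $\ge\pi/2$. By (4), each remaining branch has length at least $\theta_i=\pi/2-t_i$, and $1/\tau_i=\tan\theta_i$.

The form (5) describes a Neumann string with point masses. Its Prüfer angle, defined by $\tan\varphi=-f'/f$, starts at $0$ and grows at unit speed between the masses. At $x_i$ its tangent increases by $\tan\theta_i$, so the angle increases by at most $\Phi(\theta_i)$. By Sturm's oscillation theorem, $N(q)\ge k-p$ forces the final angle to be at least $(k-p-1)\pi$. Hence
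$$(k-1)\pi\le D+\sum_i\Phi(\theta_i)+p\,\Phi(\pi/2)\le D+\Phi(L-D).$$

**Equality.** Let $D\le L\le kD/2$, and scale so that $\sigma=1$. Then $(k-1)\pi\le2L-D\le(k-1)D$, so $D\ge\pi$. Write $L-D=p\pi/2+\theta$ with $0\le\theta<\pi/2$, and put $\alpha=\Phi(\theta)/2$. Then $D+2\alpha=n\pi$ with $n=k-1-p$, and $n\ge2$ if $\theta>0$.

To $[0,D]$ attach $p$ edges of length $\pi/2$ at the point $\pi/2$. If $\theta>0$, also attach one edge of length $\theta$ at $\pi-\alpha$. No attached edge is longer than the distance from its root to either end of $[0,D]$. So this tree has length $L$ and diameter $D$.

The solution that starts as $\cos x$ vanishes at $\pi/2$; extend it by zero on the $p$ edges there. Its angle jumps from $\pi-\alpha$ to $\pi+\alpha$ and ends at $n\pi$. It is therefore an eigenfunction with $n+1$ nodal domains. Its restrictions to these domains, together with the $p$ sine functions on the edges of length $\pi/2$, are $k$ disjointly supported functions with $Q=0$. Hence $\mu_k\le1$. ∎

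## 4. Proposition 3 for $r\ge0.525$

The next proof is the hitting-path and hitting-cycle argument for brambles (see [2]), applied to metric balls.

**Lemma 6.** If $\operatorname{diam}G\le2r$, then some point or simple cycle of $G$ meets every closed ball of radius $r$.

*Proof.* These balls are connected and pairwise intersecting. Since $G$ is compact and has finitely many simple cycles, it suffices to treat a finite family of balls. Subdivide $G$ so that they are subgraphs.

Choose a simple path $P$ that meets as many balls as possible and, subject to this, has the fewest edges. For each end $a$ of $P$, some ball $B_a$ meets $P$ only at $a$. If $P$ missed a ball, we could extend $P$ inside $B_a$ to reach it. So $P$ meets all the balls. If its ends $a,b$ are distinct, a path from $a$ to $b$ inside $B_a\cup B_b$ closes $P$ to a simple cycle. ∎

**Lemma 7.** Let $r\ge\pi/6$, and let $U$ be a cycle $C$ with subcritical branches of depth $\le r$.

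(i) If $x\in C$ and $N(U;x)\ge j\ge1$, then $|U|>j\Lambda$.

(ii) If $N(U)\ge j\ge2$, then $|U|>j\Lambda$, provided that $j=2$ or $\sin r\ge j/(2j-2)$.

(iii) If $\operatorname{dist}(o,C)\le\rho$ and $N(U;o)\ge j\ge1$, then $|U|\ge F(r+\rho)$ and $|U|\ge j\Lambda-\rho j^2\Lambda^2$.

*Proof.* Normalise the minimiser on each branch to have maximum $1$. Let $b_0$ be the least of the resulting root values, with $b_0=1$ if there are no branches.

Suppose $f>0$ on an open arc $I\subsetneq C$, $f=0$ elsewhere, and $q(f)\le0$. Extend $f$ by the minimisers to the branches rooted in $I$. Call the resulting domain $\Omega$, and normalise $\max f=1$. Let $y\in I$ be the point of $C$ nearest to a maximum point, so that $b=f(y)\ge b_0$. In (2), keep the path from $y$ to the maximum and the two halves of $I$. By (3),
$$|\Omega|\ge\mathcal E_r(b)+2w(b)>\Lambda+\Big(2-\frac1{\sin r}\Big)w(b_0)\ge\Lambda.\tag{7}$$

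(i) The $j$-th Dirichlet eigenfunction of the string (5) on $C\setminus\{x\}$ has $j$ nodal arcs, each with $q\le0$. Apply (7) to each.

(ii) For $j=2$, the second eigenfunction of the closed string changes sign, which gives two such arcs. For general $j$, let $A$ be a branch attaining $b_0$, with root $x$. If there is none, let $A=\{x\}$ for any $x\in C$. By (2) and (3),
$$|A|\ge\mathcal E_r(b_0)>\Lambda-w(b_0)/\sin r.$$
Since $N(U;x)\ge j-1$, there are $j-1$ domains satisfying (7) that do not overlap $A$ or each other. Hence $|U|>j\Lambda+(2j-2-j/\sin r)\,w(b_0)$.

(iii) Let $\phi\ge0$ be a ground state vanishing at $o$, with maximum $1$ at $z$. Let $x,y$ be the points of $C$ nearest to $o,z$ respectively, and let $P$ be the path from $o$ to $x$. If $x=y$, then $\operatorname{dist}(o,z)\le r+\rho$, and (2) gives the first claim. Otherwise put $a=\phi(x)$ and $b=\phi(y)$. Using both arcs between $x$ and $y$, and then (3),
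$$|U|\ge\mathcal E_r(b)+2|w(b)-w(a)|+\int_P(\phi'^2+1-\phi^2)\ge\mathcal E_r(a)+\int_P(\phi'^2+1-\phi^2)\ge F(r+\rho).$$

For the second claim it suffices to prove $|U|\ge j\Lambda(1-\rho|U|)$. We may assume $\rho|U|<1$; put $\kappa=(1-\rho|U|)^{-1/2}$. Contract $P$ to the point $x$, obtaining a graph $\tilde U$.

Given $f$ with $f(o)=0$ and $Q(f)\le0$, let $\tilde f$ vanish on $P$ and have the same derivative as $f$ elsewhere. Then $|f-\tilde f|^2\le\rho E_P(f)$, so
$$E_P(f)+E(\tilde f)\le\Big(\|\tilde f\|_2+\sqrt{\rho|U|E_P(f)}\Big)^2\le\kappa^2\|\tilde f\|_2^2+E_P(f).$$
The first inequality also shows that $\tilde f=0$ implies $f=0$. Thus the dilate $\kappa\tilde U$ satisfies $N(\kappa\tilde U;x)\ge j$. Apply pruning and (i) with radius $\kappa r$, or apply (6) if $\kappa r\ge\pi/2$. This gives $\kappa|U|\ge jF(\kappa r)\ge j\Lambda/\kappa$. ∎

**Proof of Proposition 3 for $r\ge0.525$.** Take the point or cycle $K$ from Lemma 6. Cut $G$ into $K$ and branches of depth $\le r$, and prune to obtain $U$. Put $j=k-p$. If $p\ge1$, put $\rho=r-h$. Then $\operatorname{dist}(o,K)\le\rho$, and by (1) each deleted tree is longer than $\Lambda+\rho\cot^2r$.

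If $j\le0$, then $|G|>k\Lambda$ at once. If $j=1$, then $p\ge1$, and
$$|U|\ge F(r+\rho)\ge\Lambda-\rho\cot^2r$$
by Lemma 7(iii), or by Lemma 4 when $K$ is a point. Again $|G|>k\Lambda$.

If $j\ge2$, then $K$ is a cycle. Lemma 7(i) gives $|U|>(j-1)\Lambda$, so $|G|>(k-1)\Lambda$. Lemma 7(ii) gives $|G|>k\Lambda$ if $\sin r\ge3/4$. It does so too if $j\ge500$, because $\sin0.525>500/998$.

In the remaining case $j<500$, $\cot^2r>7/9$ and $\Lambda<2.3$. For $k\ge2\cdot10^6$, Lemma 7(iii) gives
$$|G|>k\Lambda+\rho\big(\tfrac79p-j^2\Lambda^2\big)\ge k\Lambda.\qquad∎$$

## 5. Resistance in minimal graphs

Call $G$ *minimal* if $\operatorname{diam}G\le2r$ and every cut makes the diameter exceed $2r$. Each cut lowers $\beta$, so in Proposition 3 we may assume that $G$ is minimal.

A minimal graph consists of a connected bridgeless subgraph $B$, possibly a point, and branches of depth $\le r$. Indeed, if some point is within $r$ of all others, take it as $B$. Otherwise exactly one side of each interior point of a bridge has depth $>r$, and by continuity this side is the same along the bridge. Orient the bridges towards their deep sides, and let $B$ be a sink of the tree of bridgeless components. In both cases the pieces attached to $B$ have depth $\le r$. They are trees, because cutting them to shortest-path trees would keep the diameter $\le2r$.

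For $x\in B$, let $d_x$ be the depth of the branch at $x$, with $d_x=0$ if there is none. Put
$$\rho_x=r-d_x,\qquad \hat\rho=\frac{4r\rho}{4r+\rho}=\rho-\frac{\rho^2}{4r+\rho}.$$
The effective resistance $R(x,y)=\sup_f (f(x)-f(y))^2/E(f)$ is the same in $B$ as in $G$. It is at most $\int\iota^2$ for any unit flow $\iota$ from $x$ to $y$.

**Lemma 8.** In a minimal graph, $R(x,y)\le\hat\rho_x+\hat\rho_y$ for all $x,y\in B$.

*Proof.* Let $x\ne y$, let $\gamma$ be a geodesic from $x$ to $y$ of length $\ell$, and put $\psi=\operatorname{dist}(y,\cdot)$. The diameter bound gives $\ell\le\rho_x+\rho_y$ and $\psi\le r+\rho_y$.

**Step 1: a bypass.** Suppose $h=\ell-\rho_y>0$, and let $m\in\gamma$ be at distance $h$ from $x$. We construct a subgraph $W$, edge-disjoint from $\gamma$, and a possibly empty arc $Z\subset\gamma[x,m]$, such that:

- $|W|\le4r+\rho_y-h+|Z|$;
- for each edge $e$ of $\gamma[x,m]$, $W$ contains a path joining the two components of $\gamma-e$;
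- if $e\subset Z$, then $W$ contains two edge-disjoint such paths.

Cut $G$ to a shortest-path tree $T$ that is rooted at $y$ and contains $\gamma$. The *foot* of a point of $T$ is the first point of $\gamma$ on its path to $y$. Points with foot in $\gamma[x,m)$ are within $r$ of $m$ in $T$.

The first edge of $\gamma$ is not a bridge. So one of the cuts splits a point $c$ into $c^+$, with foot $x$, and $c^-$, with foot $v\ne x$. Let $P^\pm$ be the tree paths from $c^\pm$ to their feet. Then
$$|P^+|\le r-h,\qquad |P^-|=\psi(c)-\psi(v)\le r+\rho_y.$$
If $v\in\gamma[m,y]$, take $W=P^+\cup P^-$ and $Z=\emptyset$.

Now let $v\in\gamma(x,m)$. Let $G_c$ be $G$ with only this one cut, and let $\operatorname{dist}_c$ be its metric. By minimality there are points $z^\pm$ with
$$\operatorname{dist}_c(z^+,z^-)>2r\ge\operatorname{dist}_c(z^+,c^+)+\operatorname{dist}_c(c^-,z^-).$$
Let $\Gamma^\pm$ be shortest paths in $G_c$ from $c^\pm$ to $z^\pm$. By the triangle inequality, each point of $\Gamma^\pm$ is strictly closer to $c^\pm$ than to $c^\mp$. On the other hand, $\psi$ is 1-Lipschitz, so each point of the tree path from $c^\mp$ to $y$ is at least as close to $c^\mp$ as to $c^\pm$. Therefore $\Gamma^-$ avoids $\gamma$, and $\Gamma^+$ avoids $P^-\cup\gamma[v,y]$.

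Lift $z^\pm$ to $T$. Their distance there exceeds $2r$, so one of them, $z$, has foot $v'\in\gamma[m,y]$. Let $\Gamma$ be the corresponding path $\Gamma^\pm$, and let $S$ be the tree path from $z$ to $v'$. Then $|\Gamma|\le2r$ and $|S|\le r+\rho_y$.

If $\Gamma$ avoids $\gamma$, take $W=P^+\cup\Gamma\cup S$ and $Z=\emptyset$.

Otherwise $\Gamma=\Gamma^+$, and its last point $u$ on $\gamma$ lies in $\gamma[x,v)$. Let $\Gamma'$ be its part after $u$, so that $|\Gamma'|\le2r-\psi(c)+\psi(u)$. Take
$$W=(P^+\cup P^-)\cup(\Gamma'\cup S),\qquad Z=\gamma[u,v].$$
The length bound follows by addition. The first bracket joins $x$ to $v$, and the second joins $u$ to $v'$. The two brackets are edge-disjoint: $S$ and $P^\pm$ have different feet, $\Gamma'$ avoids $P^-$, and the points of $\Gamma'\setminus\{u\}$ are farther from $c^+$ than any point of $P^+$.

**Step 2: a flow.** Put $h_x=\ell-\rho_y$ and $a_x=\rho_x/(4r+\rho_y)\le1/4$. If $h_x>0$, assign capacity $a_x$ to $W$, capacity $1-a_x$ to $\gamma[x,m]\setminus Z$, and capacity $1-2a_x$ to $Z$.

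Do the same with $x$ and $y$ interchanged. The two arcs of $\gamma$ do not overlap, since $h_x+h_y\le\ell$. Give the rest of $\gamma$ capacity $1$. On edges common to both bypasses, use the larger capacity.

A vertex partition separating $x$ from $y$ is crossed by an odd number of edges of $\gamma$. If three or more cross, its capacity is at least $3/2$. If exactly one crosses, its capacity is at least $1$ by Step 1. By the max-flow min-cut theorem, there is a unit flow within these capacities.

If $h_x>0$, the integral of the squared capacity over $\gamma[x,m]\cup W$ is at most
$$h_x(1-a_x)^2-(2a_x-3a_x^2)|Z|+a_x^2(4r+\rho_y-h_x+|Z|)\le h_x+a_x(\rho_x-2h_x).$$
If $h_x\le0$, the term $a_x(\rho_x-2h_x)$ is nonnegative. Put $\eta=\rho_x+\rho_y-\ell\ge0$, so that $h_x=\rho_x-\eta$. In all cases,
$$\begin{aligned}R(x,y)&\le\ell+a_x(\rho_x-2h_x)+a_y(\rho_y-2h_y)\\&=\rho_x+\rho_y-\frac{\rho_x^2}{4r+\rho_y}-\frac{\rho_y^2}{4r+\rho_x}-\eta(1-2a_x-2a_y).\end{aligned}$$
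Drop the last term, and interchange the two denominators using the rearrangement inequality. ∎

Put $e(x)=\max_{y\in B}\operatorname{dist}(x,y)$ and $g(x)=\min\{\hat\rho_x,e(x)\}$. Then
$$R(x,y)\le g(x)+g(y)\quad(x,y\in B),\qquad\text{and}\qquad g\le0.8\,r.\tag{8}$$

### Auxiliary facts

**Balls.** If $0<\ell\le e(x)$, the open ball of radius $\ell$ about $x$ in $B$ contains a set $Y$ with
$$|Y|=2\ell,\qquad\int_Y\operatorname{dist}(x,y)\,dy=\ell^2.\tag{9}$$
Indeed, since $B$ is bridgeless, almost every sphere of radius less than $\ell$ has at least two points.

**Traces.** Let $\mathcal S(f)=\int\lambda_y(f)^2\,d\nu(y)$, where the $\lambda_y$ are linear and $\lambda_y(f)^2\le c(y)E(f)$. We say that $\mathcal S$ has *trace at most* $\int c\,d\nu$. By Bessel's inequality, this number bounds $\sum_n\mathcal S(f_n)$ for any family orthonormal with respect to $E$ or to a larger form.

**Pairs.** Put $1/\tau=1/\tau_1+1/\tau_2$ and $\lambda(f)=\tau\big(f(x_1)/\tau_1+f(x_2)/\tau_2\big)$. Then
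$$\frac{f(x_1)^2}{\tau_1}+\frac{f(x_2)^2}{\tau_2}=\frac{\lambda(f)^2}\tau+\frac{(f(x_1)-f(x_2))^2}{\tau_1+\tau_2}.\tag{10}$$
The last term has trace at most $\operatorname{dist}(x_1,x_2)/(\tau_1+\tau_2)$.

**Lemma 9** (Jung's theorem [4] and a weighted form). Let points $\xi_x\in\mathbb R^n$ satisfy $|\xi_x-\xi_y|^2\le g(x)+g(y)$, where $g\ge0$. Then some $c$ satisfies $|\xi_x-c|^2\le g(x)$ for all $x$. If $g$ is constant, the bound improves to $\frac n{n+1}g$.

*Proof.* By compactness, assume the family is finite. Choose $c$ minimising $\max_x(|\xi_x-c|^2-g(x))$. Then $c=\sum p_i\xi_{x_i}$ is a convex combination of at most $n+1$ points attaining the maximum. Moreover
$$\sum_i p_i|\xi_{x_i}-c|^2=\tfrac12\sum_{i,l}p_ip_l|\xi_{x_i}-\xi_{x_l}|^2\le\sum_i p_i(1-p_i)g(x_i).$$
Both claims follow, since $\sum p_i^2\ge1/(n+1)$. ∎

**Branch estimates.** Let $r\le0.525$. Consider a subcritical branch at $x\in B$ with length $H$, depth $\le d_x$ and parameter $\tau=\tan t$. Put
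$$d=\min\{d_x,\pi/2-t\},\qquad\rho=r-d.$$
Then $g(x)\le\hat\rho$, and (4) gives $H\ge H_0(t):=d+\cot(d+t)$. With $d$ fixed, regard $H_0$ as a function on $[0,\pi/2-d]$. By (1),
$$\Lambda-H_0(t)\le t+(t-\rho)\cot^2r.\tag{11}$$
Since $\tau\le\cot d$, differentiation gives
$$\frac{d}{d\tau}\frac1{H_0}=\big[\cos d+d\sin d-\tau(\sin d-d\cos d)\big]^{-2}\le\frac{\sin^2d}{d^2}\le1-0.3d^2 .$$
So $1/H_0-\tau$ is decreasing. It is positive at $\tau=\cot d$, hence positive throughout, and consequently $\tau H_0$ is increasing. Integrating from $\tau=0$ gives
$$\frac1H\le\frac1{F(d)}+(1-0.3d^2)\tau\le\frac1\Lambda+\tau.\tag{12}$$

## 6. Proposition 3 for $1/20\le r\le0.525$

In this range
$$\Lambda>4.28r,\qquad r\Lambda<1.183,\qquad r\cot r\ge1-0.36r^2>0.9,\qquad\cot^2r>2.$$

**Lemma 10.** There is an absolute $\delta\in(0,10^{-3}]$ with the following property. Call a subcritical branch *light* if $\Lambda g(x)\le(1-\delta)\tau H$, and *heavy* otherwise. With $u=\min\{t,0.64r\}$, every heavy branch satisfies
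$$\rho>0,\qquad\Lambda-H\le1.01u-\delta\rho,\qquad H>0.848\Lambda,\qquad e(x)\ge0.69u.$$

*Proof.* Put $u_0=0.64r$ and $t_1=\min\{\rho,\ \rho\cos^2r+u_0\sin^2r\}$. We first show that
$$H_0(t_1)\tan t_1>\Lambda\hat\rho\qquad(0<\rho\le r).\tag{13}$$

If $\rho\le u_0$, then $t_1=\rho$ and $H_0(t_1)=\Lambda-\rho\ge\cot r$. Hence
$$\frac{H_0(t_1)\tan t_1}{\hat\rho}\ge(\Lambda-\rho)\Big(1+\frac\rho{4r}+\frac{\rho^2}3\Big)=\Lambda+\frac\rho{4r}\Big[\Lambda-4r+\rho\big(\tfrac43r(\Lambda-\rho)-1\big)\Big]>\Lambda.$$

If $\rho>u_0$, then $t_1\ge u_0$, and (11) gives $H_0(t_1)\ge\Lambda-u_0\ge1/r$. Thus $\Lambda/H_0(t_1)\le1+0.64r^2$. Since $1/\hat\rho=1/\rho+1/4r$, the Cauchy–Schwarz inequality gives $t_1/\hat\rho\ge(\cos r+0.4\sin r)^2$. Also $\tan t_1\ge(1+0.136r^2)t_1$. Therefore
$$\frac{\tan t_1}{\hat\rho}\ge1+r^2\Big[0.136+(1+0.136r^2)\frac{\sin^2r}{r^2}(0.8\cot r-0.84)\Big].$$
Both $(1+0.136r^2)\sin^2r/r^2$ and $0.8\cot r-0.84$ are positive and decreasing. At $r=0.525$ the bracket equals $0.6477\ldots>0.64$. This proves (13).

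Let $t_2=(1+10^{-6})t_1$. The ratio $H_0(t_2)\tan t_2/(\Lambda\hat\rho)$ exceeds $1$ for $\rho>0$. It extends continuously to $\rho=0$ with value $1+10^{-6}$. By compactness in $(r,\rho)$, it is at least $1/(1-\delta)$ for an absolute $\delta\in(0,10^{-3}]$. Since $\tau H_0$ is increasing, every branch with $t\ge t_2$ is light.

A heavy branch therefore has $t<t_2$, and in particular $\rho>0$. At $t'=t/(1+10^{-6})\le t_1$, the right side of (11) is at most $\min\{t',u_0\}\le u$. Since $t'\le u/0.64$,
$$\Lambda-H\le u+10^{-6}t'/\sin^2r\le1.005u.$$
If $t\ge\rho/2$, then $u\ge\rho/2$, so this is at most $1.01u-\rho/400$. If $t<\rho/2$, then (11) gives $\Lambda-H\le-\rho/2$. This proves the second assertion, and the third follows from $\Lambda>4.28r$.

Finally, $e(x)<0.69u$ would give $\Lambda g(x)<0.69\Lambda\tau<0.82\,\tau H$, making the branch light. ∎

**Proof of Proposition 3 in this range.** Take $G$ minimal and prune with $K=B$, keeping the original numbers $d_x$. Put $j=k-p$. If $j\le0$, then $|G|>k\Lambda$. If $0<j\le p$, every point of $G'$ is within $2r-h$ of $o$. So (6) and (1) give
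$$|G|>pF(h)+jF(2r-h)\ge k\Lambda.$$

We may therefore assume $j>k/2$. Then $j\ge2$, and $B$ is not a point. It suffices to show that $|G'|>(j-1)\Lambda$ always, and that $|G'|>j\Lambda$ for large $j$.

Give each heavy branch the open ball in $B$ of radius $\ell_i=0.69u_i$ about its root. Choose a maximal collection of disjoint pairs of heavy branches whose balls intersect. Call the remaining heavy branches *single*. Their balls are disjoint and contain sets $Y_i$ as in (9). Let there be $n$ single branches and $n'$ pairs. Put $Y=\bigcup Y_i$ and
$$M=|B\setminus Y|+\sum_{\text{light or paired}}H_i .$$

Let $V\subset H^1(B)$ be a $j$-dimensional space with $q\le0$. Represent the functionals $f\mapsto f(x)-f(x_0)$ in the inner product $E$, modulo constants. By (8) and Lemma 9, there is a linear functional $c$ with $(f(x)-c(f))^2\le g(x)E(f)$ on $V$.

Impose the constraints $c(f)=0$, $f(x_i)=0$ for each single branch, and $\lambda(f)=0$ for each pair, with $\lambda$ as in (10). The form $E$ is positive definite on the remaining space. Sum the inequality $q\le0$ over an $E$-orthonormal basis of it. By (8), (9) and (10),
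$$j-1\le\sum_{\text{single}}(1+\ell_i^2)+1.69\,n'+\sum_{\text{light}}\frac{g(x_i)}{\tau_i}+0.8r\,|B\setminus Y|.\tag{14}$$

We have $\Lambda\ell_i^2<0.37u_i$ and $|Y_i|=1.38u_i$. So Lemma 10 gives $\Lambda(1+\ell_i^2)\le H_i+|Y_i|-\delta\rho_i$ for a single branch. For a pair it gives $1.69\Lambda\le(1-\delta)(H_i+H_l)$. Also $0.8r\Lambda<1-\delta$. Hence
$$(j-1)\Lambda\le|G'|-\delta M-\delta\sum_{\text{single}}\rho_i<|G'|.\tag{15}$$
This is the first claim.

Now suppose $|G'|\le j\Lambda$. Then (15) gives $M\le\Lambda/\delta$, and (14) gives $j-1\le2n+1/\delta$. Thus $n$ is large when $j$ is large. Let $\varepsilon>0$ be the least $\rho_i$ among the single branches.

Repeat the count without the constraint $c(f)=0$. Since $f$ vanishes at a point where $g\le\varepsilon$, we still have $f(x)^2\le(g(x)+\varepsilon)E(f)$. Also impose $f(x_i)=0$ at each light branch with $g(x_i)+\varepsilon>\tau_i$. Then (14) holds with $j$ on the left, with $0.8r+\varepsilon$ in place of $0.8r$, and with each light term replaced by
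$$m_i=\min\{1,(g(x_i)+\varepsilon)/\tau_i\}.$$

If $\varepsilon\le\delta g(x_i)$, then $\Lambda m_i\le H_i$. Otherwise $g(x_i)+\varepsilon\le2\varepsilon/\delta$, and (12) gives
$$\Lambda m_i\le H_i(1+\Lambda\tau_i)m_i\le(1+2\Lambda\varepsilon/\delta)H_i .$$
Consequently
$$j\Lambda\le|G'|+2\Lambda\varepsilon M/\delta-\delta n\varepsilon .$$
This contradicts $|G'|\le j\Lambda$ once $n>2\Lambda^2/\delta^3$. Since $\Lambda<21$, that happens whenever $j$ exceeds an absolute constant. ∎

## 7. Proposition 3 for $r\le1/20$, and Theorem 1(c)

**Lemma 11.** Let $B$ be any connected graph with $R(x,y)\le g(x)+g(y)$, where $0\le g\le\alpha$. Let $B'\subset B$ be measurable. Let $\lambda_i$ be finitely many convex combinations of point evaluations, put $g_i=\lambda_i(g)$, and let $\tau_i>0$. Let $\mathcal S$ have trace at most $\theta$. Suppose
$$E(f)\le\int_{B'}f^2+\sum_i\frac{\lambda_i(f)^2}{\tau_i}+\mathcal S(f)$$
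on a space of dimension $k\ge2$, and that $|B'|>0$ or some $\lambda_i$ is present. Then
$$k\le\alpha\Big(|B'|+\sum_i\frac1{\alpha-g_i+\tau_i}\Big)+\frac k{k-1}\,\theta .$$

*Proof.* Put
$$s_i=\alpha-g_i,\qquad \eta_i=\Big(1+\frac{s_i}{\tau_i}\Big)\lambda_i,\qquad E^+=E+\sum_i s_i\frac{\lambda_i^2}{\tau_i^2},$$
and let $\eta_y(f)=f(y)$ for $y\in B'$. Let $\nu$ be length measure on $B'$ together with an atom of mass $1/(s_i+\tau_i)$ at each index $i$. The hypothesis becomes $E^+\le\int\eta^2d\nu+\mathcal S$.

By convexity, $(\lambda_i-\lambda_l)^2\le(g_i+g_l)E$, and likewise for point evaluations. By Cauchy–Schwarz, any two of the functionals $\eta$ then satisfy $(\eta-\eta')^2\le2\alpha E^+$.

Pass to a $(k-1)$-dimensional subspace on which $\int\eta\,d\nu=0$. It contains no nonzero constant, so $E^+$ is an inner product on it. Represent the $\eta$ as vectors in this space. Lemma 9 gives $c$ with $|\eta-c|^2\le\alpha(k-1)/k$. Taking traces, and using that $\eta$ has mean zero,
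$$k-1\le\int|\eta|^2d\nu+\theta\le\int|\eta-c|^2d\nu+\theta\le\frac{k-1}k\,\alpha\int d\nu+\theta.\qquad∎$$

**Proof of Theorem 1(c).** Scale so that $\mu_k=1$. Apply Lemma 11 with $B=B'=G$, $g\equiv\alpha=D/2$, no $\lambda_i$, and $\mathcal S=0$. ∎

**Proof of Proposition 3 for $r\le1/20$.** We prove $|G|>k\Lambda$ by induction on $k$. For $k=2$, two nodal domains of a second eigenfunction have inradii summing to at most $2r$. Lemma 4 and (1) give $|G|>2\Lambda$.

Let $k\ge3$, suppose $|G|\le k\Lambda$, and take $G$ minimal. Deleting a critical twig lowers $N$ by at most one, by the proof of Lemma 5. So does deleting a subcritical branch, by (5). By the induction hypothesis, every branch is therefore subcritical and has $H<\Lambda$. In particular $B$ is not a point.

If there are no branches, Lemma 11 with $\alpha=0.8r$ gives $|G|\ge k/(0.8r)>k\Lambda$, a contradiction. So assume there are branches.

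Here $r\Lambda\le1.002$. We shall apply Lemma 11 with $\alpha=1/\Lambda$, in the form
$$k\Lambda\le|B'|+\sum_i J(g_i,\tau_i)+\tfrac32\Lambda\theta,\qquad J(g,\tau)=\frac1{1/\Lambda-g+\tau}.\tag{16}$$
Call a branch *bad* if $J:=J(g(x),\tau)\ge H$.

*Estimates for a bad branch.* We have $(1/F)'(s)=(1+s\tan s)^{-2}\ge1-2.1r^2$ for $s\le r$. So badness and (12) give
$$(1-2.1r^2)\rho+0.3d^2\tau\le g(x)\le\rho-\frac{\rho^2}{5r}.$$
It follows that $0<\rho\le10.5r^3$, $d\ge0.97r$, $\tau\le19.6r^3$ and $e(x)\ge g(x)>0.99\rho$. Using (12) again,
$$\Lambda\rho\le0.027,\qquad\Lambda\tau\le0.05,\qquad H>0.95\Lambda,\qquad J(g(x),\cdot)<1.03\Lambda.\tag{17}$$

Since $H_0(0)\ge\Lambda>H_0(t)$, there is $t_*<t$ with $H_0(t_*)=\Lambda$. By (11), $t_*\ge\rho\cos^2r$. Hence $\tau\ge\rho\cos^2r$. Since $1/H_0-\tau$ is decreasing, also $1/H-\tau\le1/\Lambda-\rho\cos^2r$. Thus $1/H-1/J\le\rho\sin^2r$, and
$$J-H\le JH\rho\sin^2r<1.04\rho.\tag{18}$$

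*Rewriting $q\le0$.* Give each bad branch the open ball in $B$ of radius $0.55\rho$ about its root. As in Section 6, choose a maximal collection of disjoint pairs with intersecting balls. The remaining, single, bad branches have disjoint balls. These contain sets $Y_i$ as in (9), with $|Y_i|=1.1\rho_i$. Put $B'=B\setminus\bigcup Y_i$. We bound the contribution of each branch to the right side of (16).

- A branch that is not bad contributes $J<H$.

- For a pair, use (10) and put its last term into $\mathcal S$. That term has trace at most $0.55/\cos^2r<0.56$. By (17), the pair contributes at most $(1.03+0.84)\Lambda<H_i+H_l$.

- For a single bad branch, use
$$\int_{Y_i}f^2\le2.2\rho\,f(x_i)^2+2\int_{Y_i}(f-f(x_i))^2 .$$
Add $2.2\rho$ to $1/\tau$. Since $\partial J/\partial(1/\tau)=(J\tau)^2<0.0027$, this raises $J$ by less than $0.006\rho$. Put the last integral into $\mathcal S$. By (9) its trace is at most $0.605\rho^2$, so it contributes less than $0.025\rho$. By (18), the total is less than $H+1.1\rho=H+|Y_i|$.

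Thus (16) gives $k\Lambda<|B'|+\sum|Y_i|+\sum H_i=|G|$, a contradiction. ∎

Sections 4, 6 and 7 cover all $r\in(0,\pi/2)$. This completes the proofs of Proposition 3 and Theorem 1.
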